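# The Optimal Overhead of Interactive Coding over Beeping and Radio Channels with Independent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of protecting an $n$-party beeping protocol against noise that corrupts each party's reception independently with constant probability. Every $T$-round protocol can be simulated in $O(T\log n/\log\log n)$ rounds, and some $T$-round protocols require $\Omega(T\log n/\log\log n)$ rounds. Both bounds hold for all $\log n\le T\le 2^{n^{1/\log\log n}}$. Thus constant-rate coding is impossible, yet independent noise is strictly cheaper than correlated noise, for which the overhead is $\Theta(\log n)$ (Efremenko, Kol and Saxena, PODC '20).

The same bounds hold for single-hop radio networks with constant-size messages, with or without collision detection.

## 1 Introduction

In the beeping model [CK10], $n$ parties share one channel. In each round every party either beeps or stays silent, and all parties learn whether anyone beeped. Suppose that each party mishears each round with a constant probability $\varepsilon$. A coding scheme turns a protocol for the noiseless channel into one that produces the same transcript over the noisy channel. Its *overhead* is the factor by which the number of rounds grows. For protocols of polynomial length, repeating each round gives overhead $O(\log n)$.

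Efremenko, Kol and Saxena [EKS20] proved that $\Theta(\log n)$ is optimal when the noise is *correlated*, meaning that all parties hear the same corrupted bit. Together with Paramonov, they extended the lower bound to radio networks in which a collision sounds like silence [EKPS23a]. These results do not cover *independent* noise, the standard model of noisy receivers [Gal88, AGL22]. Under independent noise the parties collectively know every output of the channel, but in each round a constant fraction of them are mistaken. To our knowledge, for the beeping channel no superconstant lower bound and no $o(\log n)$ upper bound were known.

We show that the optimal overhead is $\Theta(\log n/\log\log n)$.

### 1.1 Our Results

| noise | channel | lower bound | upper bound | reference |
|---|---|---|---|---|
| correlated flips | beeping, radio | $\Omega(\log n)$ | $O(\log n)$ | [EKS20, EKPS23a] |
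| independent erasures | radio | $\Omega(1)$ | $O(1)$ | [EKPS23b] |
| independent flips | beeping, radio, collision detection | $\Omega\big(\frac{\log n}{\log\log n}\big)$ | $O\big(\frac{\log n}{\log\log n}\big)$ | this paper |

*Table 1: The overhead of coding protocols of polynomial length over single-hop channels.*

Our results hold for every single-hop channel (Definition 2.1), every fixed $\varepsilon\in(0,1/2)$, and all sufficiently large $n$.

**A scheme that beats repetition.** Making $n$ parties agree on a message takes about $\log n$ rounds. We use each such agreement to advance by $\Theta(\log\log n)$ steps. The parties try all short continuations of the protocol, and a small committee announces which one is real. In long protocols the committee will occasionally err. A larger set of witnesses then notices the error and has the simulation rewound.

**Theorem 1.1.** *Every protocol of length $T\le 2^{n/4}$ can be simulated over the noisy channel in*
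$$O\left(\log n+T\cdot\frac{\log n}{\log\log n}+T\log\log (nT)\right)$$
*rounds, so that all parties output the transcript with probability at least $1-1/n$.*

**A matching lower bound.** During any window of $c\log n$ rounds, for a small constant $c$, every possible sequence of symbols is heard by many parties. Hence a party that reacts to what it has just heard is accompanied by many parties that react to things that never happened. We construct inputs on which these parties jam the channel. A simulation can then make useful adaptive choices only once per window, which lets it advance by $O(\log\log n)$ steps.

**Theorem 1.2.** *For every $T$ with $\log n\le T\le 2^{n^{1/300}}$ there is a protocol of length $T$ whose simulation over the noisy channel requires $\Omega(T\log n/\log\log n)$ rounds. This holds even with shared randomness, and even if only one party must output the transcript, with probability $1/2$.*

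**Corollary 1.3.** *For $\log n\le T\le 2^{n^{1/\log\log n}}$, the optimal overhead for protocols of length $T$ is $\Theta(\log n/\log\log n)$.*

We do not determine the overhead for still longer protocols. In particular, we leave open whether the last term in Theorem 1.1 is necessary.

### 1.2 Other Related Work

**Broadcast and radio channels.** The closest work is that of Efremenko, Kol, Paramonov and Saxena [EKPS25], who proved an $\Omega(\log n/\log\log n)$ lower bound for adaptive protocols over the noisy *broadcast* channel. Theorem 1.2 gives the same order for beeping and collision detection, where a simulation can make use of simultaneous transmissions. Its proof does not use their theorem. Our scheme for protocols of polynomial length also works for adaptive broadcasts (Corollary 3.3), where its overhead has the order of their lower bound.

Constant overhead is possible for broadcast protocols with a fixed order of speaking [EKS18], and for single-hop radio networks with erasures [EKPS23b]. Multi-hop radio networks can require overhead $\Omega(\log n)$ [EKS19].

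**Beeping networks.** Ashkenazi, Gelles and Leshem [AGL22] obtained overhead $O(\log n+\log T)$ under independent noise on arbitrary graphs. Their tightness example simulates a channel with collision detection on one without it, so it does not apply when the channel is unchanged. Davies [Dav23] determined the cost of simulating message passing with noisy beeps.

**Techniques.** Looking $\Theta(\log\log n)$ levels ahead in a protocol tree was used for the star network in [BEGH18]. Letting each member of a committee send one bit of a codeword comes from the noisy broadcast literature [Gal88, GKS08]. Rewinding after a detected error goes back to Schulman [Sch92]. As in [EGH15], our rewinds are requested by a party that has seen the error, and we arrange the checks recursively as in [EKS18, EKS20]. Section 4.2 uses the entropy argument familiar from round elimination [MNSW98].

## 2 Preliminaries

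Logarithms are to base 2. Hidden constants depend only on the channel and on $\varepsilon$, and $o(1)$ refers to $n\to\infty$. The parties are numbered $1,\dots,n$.

**Definition 2.1.** A *single-hop channel* consists of finite alphabets $\Gamma,\Sigma$ and a map $f:\Gamma\cup\{\mathsf{silence},\mathsf{collision}\}\to\Sigma$. In each round every party takes an *action*: it stays silent or transmits a symbol of $\Gamma$. The output is $f(\mathsf{silence})$ if nobody transmits, $f(a)$ if exactly one party transmits and its symbol is $a$, and $f(\mathsf{collision})$ otherwise.

We assume that some symbol, called a *beep*, has an output different from that of silence. We name these two outputs $1$ and $0$, respectively.

In the noiseless channel every party receives the output. In the *noisy* channel every party receives the output with probability $1-\varepsilon$, and otherwise a uniformly random other symbol. The noise is independent across parties and rounds.

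The beeping channel has $f(\mathsf{collision})=1$. A radio channel has $f(\mathsf{collision})=0$, or a separate collision symbol if it has collision detection. We let transmitting parties receive as well. For beeping this convention is immaterial, since a party that beeps knows the output.

Put $q=|\Sigma|$ and identify $\Sigma$ with $\mathbb Z_q$. If the sequence of outputs is $z$, party $i$ receives $z+\eta_i$, where the noise $\eta$ is independent of everything else.

A *protocol* specifies each party's action as a function of its input and the symbols it has received. A *simulation* of a noiseless protocol $\Pi$ is a randomized protocol over the noisy channel whose goal, on every input, is to output the transcript of $\Pi$. Any random coins of $\Pi$ are treated as inputs. We extend $\Pi$ beyond its end by silent rounds.

**Conventions for the upper bounds.** Replace each round by a constant number of repetitions, decoded by plurality. Say that a reception is *hit* if at least half of its repetitions are corrupted. We may then assume that hits are independent, that each has probability at most $2^{-17}$, and that a reception that is not hit is correct. We use two facts.

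* **(F1)** The probability that at least half of $r$ given receptions are hit is at most $2^r2^{-17r/2}\le2^{-7r}$.
* **(F2)** For $m\ge10k$, the Gilbert–Varshamov bound gives a code $C:\{0,1\}^k\to\{0,1\}^m$ of distance at least $m/4$. Suppose that positions are bad independently, each with probability at most $2^{-16}$, and that only bad positions are altered. Decoding succeeds unless at least $m/8$ positions are bad. The latter has probability at most $2^m2^{-2m}=2^{-m}$.

A party *signals* a bit by beeping for 1 and staying silent for 0, while all other parties are silent.

## 3 Short Protocols: Upper and Lower Bounds

### 3.1 A simulation that looks ahead

**Theorem 3.1.** *For every constant $\kappa$, every protocol of length $T\le n^\kappa$ can be simulated in $O_\kappa(\log n+T\log n/\log\log n)$ rounds with error probability at most $1/n$.*

Let $d=\lfloor\frac12\log_q\log n\rfloor$. Algorithm 1 extends the transcript by $d$ symbols. Its parameter $m=\Theta(\log n)$ is the size of the committee, and $C:\Sigma^d\to\{0,1\}^m$ is a code as in (F2).

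> **Algorithm 1: Extend.** Party $i$ holds a *context* $\tau_i\in\Sigma^*$.
>
> 1. For each string $w$ over $\Sigma$ of length less than $d$, spend $\lceil\sqrt{\log n}\rceil$ rounds in which each party $i$ acts as $\Pi$ prescribes after the transcript $\tau_iw$.
> 2. Each party $j\le m$ labels every $w$ with the plurality of the symbols it received for $w$. Starting from the empty string, it repeatedly appends the label of the current string, until it has a guess $g_j\in\Sigma^d$.
> 3. For $j=1,\dots,m$, party $j$ signals the $j$-th bit of $C(g_j)$.
> 4. Every party decodes what it received in step 3 and returns the result.

**Lemma 3.2.** *Extend takes $O(\log n)$ rounds. If all contexts equal the same prefix of the true transcript, then all parties return its next $d$ symbols, unless a certain event of probability at most $n2^{-m}$ occurs. This event, called a* fault, *depends only on the noise.*

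*Proof.* There are at most $q^d\le\sqrt{\log n}$ strings $w$, which gives the round count.

Call party $j$ *unreliable* if, for some $w$, at least half of its receptions are hit. By (F1), this has probability at most $2^{-17}$ for large $n$. Any other committee member labels every prefix of the true continuation correctly, so its guess is correct.

Fix a receiver $i$. Call position $j$ bad if party $j$ is unreliable or if $i$'s reception of the $j$-th signal is hit. Different positions involve disjoint noise variables, so they are bad independently, each with probability at most $2^{-16}$. A fault is the event that some receiver has at least $m/8$ bad positions. Apply (F2) and a union bound over $i$. ∎

*Proof of Theorem 3.1.* Take $m=\lceil(\kappa+2)\log n\rceil$ and run Extend $\lceil T/d\rceil$ times, appending each result to the context. A fault occurs with probability at most $Tn2^{-m}\le1/n$. ∎

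The proof of Lemma 3.2 never uses the outputs for strings $w$ that are off the true path. Letting the committee transmit its bits explicitly therefore gives the following.

**Corollary 3.3.** *Consider a broadcast channel in which a round with exactly one sender delivers that sender's bit with independent noise, and every other round delivers arbitrary symbols. Theorem 3.1 holds for all adaptive protocols that have exactly one sender in each round of each noiseless execution.*

### 3.2 A matching lower bound

**The protocol.** Let $\log n\le S\le n^{1/200}$, $D=\lfloor(\log n)/10\rfloor$ and $h=\lfloor n^{0.8}\rfloor$. A *node* is a pair $v=(t,w)\in[S]\times\{0,1\}^D$, and $t$ is its *layer*. There are $M\le n^{0.105}$ nodes, so we can assign them disjoint groups $G_v$ of $h$ parties.

Each party $i$ holds one bit $x_i$. The protocol $\Pi_S$ has $S$ rounds. Put $y_t=1$ if the output of round $t$ is $1$, and $y_t=0$ otherwise or if $t\le0$. In round $t$ the current node is $(t,y_{t-D}\cdots y_{t-1})$. The members of its group that hold a 1 beep, and all other parties are silent. The $S$ current nodes form the *path*. Write $y(x)=y_1\cdots y_S$.

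**The input distribution $\mu$.** Independently for each node $v$, make three independent uniform choices: whether $v$ is *heavy* or *light*, a bit $b_v$, and a *special member* $s_v\in G_v$.

* If $v$ is heavy, all members of $G_v$ hold 1.
* If $v$ is light, $s_v$ holds $b_v$ and the other members hold 0.

Parties outside the groups hold 0. At a light path node $v$ in layer $t$ we have $y_t=b_v$. Each layer brings a new node, so the path nodes are light independently with probability $1/2$. It also follows that
$$\Pr[y(x)=y^*]\le(3/4)^S\quad\text{for every string }y^*.\tag{1}$$

For use in Section 4, we prove that the parties cannot even produce a short list that contains $y(x)$.

**Theorem 3.4.** *There is a constant $c>0$ with the following property. Consider a randomized protocol over the noisy channel with at most*
$$R_0=\lfloor cS\log n/\log\log n\rfloor$$
*rounds. Suppose that party $i$ outputs a list of at most $L_i$ strings, where $\sum_iL_i\le2^{S/10}$. Then for $x\sim\mu$, the probability that some list contains $y(x)$ is at most $1/10$.*

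We reduce to a query problem. A *$(B,Q)$-algorithm* is told which nodes are heavy. It then makes $B$ adaptive batches of queries, with at most $Q$ queries in total. A query to $v$ returns $b_v$. Finally it outputs a list of at most $2\cdot2^{S/10}$ strings, and it *succeeds* if the list contains $y(x)$.

Let $p=\varepsilon/(q-1)$, a lower bound on the probability of receiving any given symbol. Set
$$\ell=\left\lfloor\frac{\log n}{2\log(1/p)}\right\rfloor,\qquad\text{so that}\quad p^\ell\ge n^{-1/2}.$$

**Lemma 3.5.** *Suppose that a protocol with lists as in Theorem 3.4 has $R=B\ell\le n^{1/150}$ rounds, where $B\ge1$, and lists $y(x)$ with probability $\alpha$. Then some $(B,Q)$-algorithm with $Q=\lceil R\log(4q)\rceil$ succeeds with probability at least $\alpha-o(1)$.*

*Proof.* By averaging, fix the protocol's coins. Divide its rounds into $B$ *windows* of $\ell$ rounds.

Fix the noise $\eta$, a sequence of outputs $z$, and a round $t$. Suppose that party $i$ holds 1 and has received $z+\eta_i$ up to the start of the window containing $t$. Call $i$ *eager* at $t$ if some sequence of symbols received in the earlier rounds of this window would make it transmit in round $t$. Call a node *hot* at $t$ if at least $n^{-0.2}h$ members of its group are eager.

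The set $\mathrm{Hot}_t(z)$ of hot nodes depends only on the parts of $z$ and $\eta$ that precede the window. It does not depend on the input.

The algorithm samples $\eta$ and the special members. It then builds a sequence $z$, one window at a time.

1. Compute $\mathrm{Hot}_t(z)$ for all rounds $t$ of the window. Call $t$ *jammed* if $\mathrm{Hot}_t(z)$ contains a heavy node.
2. In one batch, query every new node that is hot at some unjammed round of the window.
3. Let $\tilde x$ agree with $x$ on the groups of heavy nodes and of queried nodes, and be 0 elsewhere.
4. Go through the rounds of the window in order. If $t$ is jammed, set $z_t=f(\mathsf{collision})$. Otherwise let $z_t$ be the output produced when each party $i$ holds $\tilde x_i$ and has received $z+\eta_i$ so far.

At the end, the algorithm computes the list of each party $i$ on the received sequence $z+\eta_i$, for both values of its input bit. It outputs the union of these lists, which has at most $2\cdot 2^{S/10}$ strings.

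**Claim 3.6.** *With probability $1-o(1)$, the algorithm queries at most $Q$ nodes.*

*Proof.* Fix $\eta$. For $z\in\Sigma^R$ and $J\subseteq[R]$, let $U(z,J)=\bigcup_{t\in J}\mathrm{Hot}_t(z)$. This is a family of at most $(2q)^R$ sets, and it is independent of which nodes are heavy. The probability that it contains a set of more than $Q$ nodes, all of them light, is at most $(2q)^R2^{-Q}\le2^{-R}$.

The queried nodes form the set $U(z,J)$ for the algorithm's sequence $z$ and its set $J$ of unjammed rounds. All of them are light. ∎

**Claim 3.7.** *With probability $1-o(1)$, the sequence $z$ equals the sequence of outputs of the real execution on input $x$ with noise $\eta$.*

*Proof.* We exclude three events, all defined from the algorithm's run.

(a) *For some round $t$, some node $v$ hot at $t$, and some choice of outputs for the earlier rounds of the window, fewer than two members of $G_v$ would transmit in round $t$ if they all held 1.*

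Condition on the input, the special members, and the noise before the window. This fixes the eager parties. Fix $t$, $v$ and the choice of outputs. Each eager party has a received sequence that makes it transmit, and it gets that sequence with probability at least $p^\ell\ge n^{-1/2}$, independently of the others. The group $G_v$ has at least $n^{0.6}/2$ eager members. So fewer than two transmit with probability $\exp(-\Omega(n^{0.1}))$. There are at most $RMq^\ell=n^{O(1)}$ choices.

(b) *At some round $t$, the special member of an unqueried light node that is not hot is eager.*

(c) *In some unjammed round, one of the (at most two) lowest-numbered transmitters in step 4 is the special member of an unqueried light node.*

The algorithm does not use $s_v$ before it queries $v$. Given everything it has used so far, the special member of each unqueried node is therefore uniform in its group. Hence (b) has probability at most $RMn^{-0.2}=o(1)$, and (c) has probability at most $2R/h=o(1)$.

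Suppose that none of these events occurs, and that the two executions agree before round $t$.

If $t$ is jammed, all members of some hot group hold 1. By (a), at least two of them transmit, so the real output is $f(\mathsf{collision})$.

If $t$ is unjammed, all hot nodes have been queried. Thus $x$ and $\tilde x$ differ only at special members of unqueried light nodes, which are not hot, and $x_i=1$ at each such difference. By (b), these parties are silent in the real round. All other parties act as in step 4. So the real transmitters are those of step 4, with some special members removed. By (c), the two lowest-numbered ones are not removed, and the output is unchanged. ∎

Stop the algorithm if it is about to exceed $Q$ queries. By the two claims, with probability $1-o(1)$ it is not stopped and its list contains all the parties' real lists. This proves Lemma 3.5. ∎

**Lemma 3.8.** *If $Q\le n^{1/100}$, every $(B,Q)$-algorithm succeeds with probability at most*
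$$\frac{8B}{S}\big(\log(1+Q/B)+3\big)+o(1).$$

*Proof.* Call the path *typical* if both of the following hold:

* every $D$ consecutive path nodes include at least $D/4$ light ones;
* the layers $t\le S/2$ and the layers $t>S/2$ each contain at least $S/8$ light path nodes.

By Hoeffding's inequality, the path is atypical with probability at most $Se^{-D/8}+e^{-\Omega(S)}=o(1)$.

Let $P_j$ be the set of nodes first queried in batch $j$. Let $m_j$ be the largest layer of a path node queried in the first $j$ batches, or 0 if there is none. Let $K_j$ count the light path nodes in the layers $t$ with
$$m_{j-1}<t<m_j\quad\text{and}\quad t\ge m_j-D.$$
None of these nodes was queried before batch $j$.

Condition on the algorithm's knowledge before batch $j$, and fix $v=(t,w)\in P_j$. Reveal the path layer by layer. Each light path node that has not been queried contributes a fresh uniform bit. For $v$ to be on the path, all the bits in layers $t-D,\dots,t-1$ must agree with $w$. So with probability at most $2^{-k}$, the node $v$ is on the path and at least $k$ of these bits are fresh. Under this conditioning we obtain
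$$\Pr[K_j\ge k]\le|P_j|2^{-k}\quad(k\ge1),\qquad\text{and hence}\qquad\mathbb E[K_j]\le\log(1+|P_j|)+2.\tag{2}$$
Since $\sum_j|P_j|\le Q$, concavity of the logarithm gives
$$\mathbb E\sum_{j=1}^B(K_j+1)\le B\big(\log(1+Q/B)+3\big).\tag{3}$$

By (2), some $K_j$ is at least $D/4$ with probability at most $Q2^{-D/4}=o(1)$. Suppose that this does not happen and that the path is typical. Then $m_j-m_{j-1}\le D$ for all $j$, so $K_j$ counts all light path nodes strictly between layers $m_{j-1}$ and $m_j$. In this case $m_B>S/2$ implies $\sum_j(K_j+1)\ge S/8$. By (3) and Markov's inequality, the latter event has probability at most the first term in the lemma.

It remains to consider a typical path with $m_B\le S/2$. Such a path has at least $S/8$ light nodes that were never queried. Condition on the algorithm's final knowledge. Each listed string determines a sequence of nodes. If at least $S/8$ of them are light and unqueried, the string equals $y(x)$ with probability at most $2^{-S/8}$. This case therefore contributes at most $2\cdot2^{S/10-S/8}=o(1)$. ∎

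*Proof of Theorem 3.4.* Pad the protocol to $B=\lceil R_0/\ell\rceil$ windows and apply Lemmas 3.5 and 3.8. We have $Q/B=O(\log n)$ and $B=O(cS/\log\log n)+1$. The success probability is thus $O(c)+o(1)$, which is below $1/10$ for small enough $c$. ∎

## 4 Long Protocols: Upper and Lower Bounds

### 4.1 A simulation that rewinds

We now prove Theorem 1.1. By Theorem 3.1 we may assume $T>n$.

In a long simulation, Extend will sometimes fail. Disagreements between parties can be found by fingerprinting. However, the parties may also agree on a wrong symbol. For example, they may all record a beep that nobody sent, and no party's input reveals this mistake. We therefore replay every accepted block before a set of witnesses. There are enough witnesses that, with high probability, no mistake in the entire simulation escapes all of them.

Let $r=\lceil\log\log(nT)\rceil$. The *witnesses* are the first $2^r$ parties; note that $2^r\le n$. Let $N$ be the least power of two that is at least $2\lceil T/d\rceil$.

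Each party keeps $N$ *slots*. A slot holds an entry in $\Sigma^d\cup\{\bot\}$ and possibly a flag. *Deleting* a slot sets its entry to $\bot$ and removes its flag. A set of slots is *clean* if all parties have the same entries there and nobody has a flag there. The *dyadic intervals* of level $j$ are the consecutive intervals of length $2^j$ that partition $[N]$.

> **Algorithm 2: Simulation of a long protocol.** For $s=1,\dots,N$:
>
> 1. Each party forms its context by concatenating its undeleted entries before slot $s$. Run Extend with $m=\lceil4\log n\rceil$, and store the result in slot $s$.
> 2. For $k=1,\dots,d$, spend $r$ rounds in which each party acts as $\Pi$ prescribes after its context followed by the first $k-1$ symbols of its new entry. A witness flags slot $s$ if the plurality of what it receives differs from the $k$-th symbol of its entry.
> 3. *Check* each dyadic interval $I$ that ends at $s$, in increasing order of level: find the longest clean prefix of $I$ by binary search, and delete the rest of $I$.
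>
> Each party outputs the first $T$ symbols of the concatenation of its undeleted entries.

**Lemma 4.1.** *A check of level $j$ can be carried out in $O((j+1)(j+\log n))$ rounds. Whatever the state before it, all parties find the longest clean prefix except with probability $n^{-3}2^{-j}$.*

*Proof.* The search makes $j+1$ tests of whether a given prefix is clean. Let $u=4j+\lceil5\log n\rceil$.

In a test, each party regards its entries in the prefix as the coefficients of a polynomial of degree less than $2^j$ over $\mathbb F_{2^u}$. Party 1 picks a random point. It signals the point and the value of its polynomial there, using a code of length $20u$ from (F2). A party *objects* if its own value is different or if it has a flag in the prefix.

The parties then find out whether anyone objects.

* If $f(\mathsf{collision})\ne0$, the objectors beep. The output is nonzero exactly when there is an objector.
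* If $f(\mathsf{collision})=0$, party 1 beeps together with all the other objectors. The output is 1 exactly when no other party objects. Party 1 then signals whether it objects itself.

These rounds are repeated $u$ times. If all earlier tests were answered correctly, the parties are testing the same prefix. Some party then gets a wrong answer with probability at most
$$2^{j-u}+n2^{-20u}+2n2^{-7u}\le n^{-3}8^{-j}.$$
Sum over the $j+1$ tests. ∎

Call a check *faulty* if some party does not find the longest clean prefix. After a check that is not faulty, its interval is clean. Even in a faulty check, each party deletes only a suffix of the slots executed so far.

Call a witness *confused* at $(s,k)$ if at least half of its $r$ receptions for $s$ and $k$ in step 2 are hit. By (F1), the probability that all witnesses are confused at some $(s,k)$ is at most
$$Nd\cdot2^{-7r2^r}\le8T(nT)^{-7}.\tag{4}$$
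The next two claims assume that this does not happen.

**Claim 4.2.** *Whenever the completed slots $1,\dots,s$ are clean, their undeleted entries form a prefix of the true transcript.*

*Proof.* Otherwise, let $s'$ be the first undeleted slot with a wrong entry, and let $k$ be the position of its first wrong symbol. Nobody has deleted $s'$, and only suffixes are ever deleted. So nobody has changed an earlier entry since $s'$ was executed. All parties therefore had the same correct context at slot $s'$, and they stored the same entry.

In the rounds for $(s',k)$, the channel thus produced the true symbol. A witness that was not confused flagged $s'$, and that flag is still present. This contradicts cleanness. ∎

Call slot $s$ *lucky* if all of the following hold:

1. its call to Extend has no fault;
2. no check of a dyadic interval containing $s$, or of the sibling of such an interval, is faulty;
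3. no witness is confused during slot $s$.

**Claim 4.3.** *No party ever deletes a lucky slot.*

*Proof.* Let $s$ be lucky, and let $I_j$ be the interval of level $j$ containing $s$. The slots before $s$ are partitioned by the left siblings of the intervals $I_j$. Each such sibling is clean after its own check, and it is untouched until its parent is checked.

By Claim 4.2, all parties therefore start slot $s$ with the same correct context. They store the same correct entry, and nobody flags it.

By induction on $j$, the slots of $I_j$ up to and including $s$ are clean when $I_j$ is checked. This check is not faulty, so it deletes none of them. ∎

*Proof of Theorem 1.1.* A slot violates condition 1 or 2 with probability at most $n^{-3}+2\sum_{j\ge0}n^{-3}2^{-j}=5n^{-3}$. By Markov's inequality, at least $N/4$ slots do so with probability at most $20n^{-3}$.

Slots violate condition 3 independently, each with probability at most $d2^r2^{-7r}\le2^{-5r}$. At least $N/4$ slots do so with probability at most $2^N2^{-5rN/4}\le2^{-N}$.

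These two probabilities and (4) sum to less than $1/n$. Outside these events, at least $N/2$ slots are lucky. In particular the check of $[N]$ is not faulty, so all slots are clean at the end. By Claims 4.2 and 4.3, every party then holds at least $Nd/2\ge T$ correct symbols.

Steps 1 and 2 take $O(N(\log n+dr))$ rounds in total. The checks take
$$\sum_{j\ge0}\frac N{2^j}\cdot O\big((j+1)(j+\log n)\big)=O(N\log n)$$
rounds. Since $N=O(T/d)$ and $d=\Theta(\log\log n)$, the theorem follows. ∎

### 4.2 The lower bound for long protocols

We now prove Theorem 1.2. Let $S=\lfloor n^{1/200}\rfloor$. If $T<2S$, apply Theorem 3.4 to $\Pi_{\min(T,S)}$, padded with silent rounds. So assume that $K=\lfloor T/S\rfloor\ge2$, and let $R_0$ be as in Theorem 3.4.

We chain $K$ instances of $\Pi_S$, so that the outcome of each selects the next among exponentially many candidates. The parties' earlier actions can say much about only a few candidates. Each instance therefore has to be solved essentially from scratch.

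**The protocol and its inputs.** Let $\mathcal T=\bigcup_{k=0}^{K-1}\{0,1\}^{kS}$. Party $i$ holds $X_i\in\{0,1\}^{\mathcal T}$. The protocol runs $\Pi_S$ a total of $K$ times and is then silent. The $k$-th run uses the bits $x^k=(X_i[\tau_k])_{i\le n}$, where
$$\tau_k=y(x^1)\cdots y(x^{k-1}).$$
To sample an input, draw $x^1,\dots,x^K$ independently from $\mu$ and place them at the coordinates $\tau_1,\dots,\tau_K$. All other bits are independent and uniform.

Suppose that a simulation has at most $KR_0/8$ rounds and that party 1 is correct with probability at least $1/2$. Fix its coins so that this remains true under our distribution. Append $KS$ rounds in which party 1 signals its guess for $y(x^1)\cdots y(x^K)$. The guess is now determined by the parties' actions, and the total number $R$ of rounds satisfies
$$K\le R\le(K-1)R_0/2.\tag{5}$$
After round $R$ all parties are silent. We show that the guess is wrong with probability at least $4/5-o(1)$. This contradiction proves the theorem, since $KR_0=\Omega(T\log n/\log\log n)$.

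**A process that draws the instances late.** The process keeps a set $A_i\subseteq\{0,1\}^{\mathcal T}$ for each party, initially the whole cube. It has two kinds of steps.

* *A round.* Let $A_i(a)$ consist of the inputs in $A_i$ on which party $i$ takes action $a$, given the symbols it has received. Each party independently picks action $a$ with probability $|A_i(a)|/|A_i|$ and replaces $A_i$ by $A_i(a)$. The channel and the noise act as usual.
* *Planting instance $k$.* Draw $x^k\sim\mu$, and restrict each $A_i$ to the inputs with $X_i[\tau_k]=x_i^k$.

Let $\delta=(nR)^{-2}$. An action is *likely* if it is picked with probability at least $\delta$. A coordinate is *biased* in a set if the fraction of elements with a 1 there lies outside $[\frac{1-\delta}2,\frac{1+\delta}2]$. Party $i$ *threatens* a coordinate if it is biased in $A_i(a)$ for some likely action $a$ of the coming round.

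Instance 1 is planted at time $t_1=0$. Instance $k+1$ is planted after round $t_{k+1}$, the first round $t>t_k$ such that $t\ge R$ or some party threatens $\tau_{k+1}$ after round $t$. The process ends once it has run $R$ rounds and planted all the instances. It *aborts* in two cases:

* some party picks an action that is not likely;
* some party threatens $\tau_{k+1}$ immediately after instance $k$ is planted.

When instance $k$ is planted, $\tau_k$ is not biased in any $A_i$. This is clear for $k=1$. For $k>1$, nobody threatened $\tau_k$ just before the last round, and all actions in that round were likely.

**Claim 4.4.** *Until the process aborts, each party threatens at most $L=(nR)^6$ coordinates at any time.*

*Proof.* Each of the first $R$ rounds retains at least a $\delta$ fraction of $A_i$, and later rounds retain all of it. Each planting retains at least a third. So for a likely action $a$, the set $A_i(a)$ has density at least $\delta^{3R}$ in the cube.

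Under the uniform distribution on this set, a biased coordinate has entropy at most $1-\delta^2/2$. By subadditivity of entropy, at most $6R\log(1/\delta)/\delta^2$ coordinates are biased. Sum over the $|\Gamma|+1$ actions. ∎

The assumption $T\le2^{n^{1/300}}$ implies that $n$, $K$, $R$ and $L$ are all $2^{o(S)}$.

**Claim 4.5.** *In the real execution, the guess is wrong with probability at least*
$$(1-o(1))\cdot\Pr[\text{the process does not abort and its guess is wrong}].$$

*Proof.* An outcome $\omega$ consists of $x^1,\dots,x^K$, the noise $\eta$, and all actions in the first $R$ rounds. It determines the symbols that each party receives. Let $\rho_i$ be the density of the inputs of party $i$ that have the $K$ prescribed bits and produce its prescribed actions on those symbols. In the real execution, $\omega$ has probability
$$\Pr[\eta]\prod_k\mu(x^k)\prod_i2^K\rho_i.$$

Suppose that the process does not abort along $\omega$. Let $\varphi_{i,k}\ge(1-\delta)/2$ be the fraction of $A_i$ retained when instance $k$ is planted. The fractions retained by party $i$ in all steps multiply to $\rho_i$. So in the process, $\omega$ has probability
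$$\Pr[\eta]\prod_k\mu(x^k)\prod_i\frac{\rho_i}{\prod_k\varphi_{i,k}}.$$
The first probability is at least $(1-\delta)^{nK}=1-o(1)$ times the second. ∎

**Claim 4.6.** *The process aborts with probability $o(1)$.*

*Proof.* An action that is not likely is picked with total probability at most $nR(|\Gamma|+1)\delta=o(1)$.

Now condition on the state just before instance $k$ is planted. The coordinates that party $i$ threatens just afterwards depend only on its bit $x^k_i$. So all threatened coordinates lie in a fixed set of size at most $2nL$. By (1), $\tau_{k+1}$ falls in this set with probability at most $2nL(3/4)^S$. The sum over $k$ is $o(1)$. ∎

Call $k<K$ *short* if instance $k+1$ is planted, $t_{k+1}<R$, and $t_{k+1}-t_k\le R_0$.

**Claim 4.7.** *Each $k<K$ is short with probability at most $1/10$.*

*Proof.* Condition on the state just before instance $k$ is planted. It defines the following randomized protocol on one-bit inputs $x$. Party $i$ restricts $A_i$ to the inputs with $X_i[\tau_k]=x_i$. It then runs $R_0$ rounds of the process with no further planting, using private coins to pick its actions. After each round it adds to its list the last $S$ bits of every coordinate that it threatens. It stops adding if it ever picks an action that is not likely.

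Each party needs only its own bit, its coins, and the symbols it receives. The density bound in Claim 4.4 applies to each party separately, so the lists have total size at most $nR_0L\le2^{S/10}$.

On input $x^k\sim\mu$, this protocol runs exactly as the process does until the next planting or an abort. If $k$ is short, some party threatens $\tau_{k+1}=\tau_k\,y(x^k)$ within $R_0$ rounds, and so lists $y(x^k)$. Theorem 3.4 bounds the probability of this by $1/10$. ∎

*Proof of Theorem 1.2.* If $t_K<R$, then by (5) at least half of the indices $k<K$ are short. By Claim 4.7 and Markov's inequality, this has probability at most $1/5$.

If $t_K\ge R$, the guess is fixed before $x^K$ is drawn. By (1), it is then correct with probability at most $(3/4)^S$.

Together with Claim 4.6, this shows that with probability at least $4/5-o(1)$ the process does not abort and its guess is wrong. By Claim 4.5, the real guess is wrong with probability at least $4/5-o(1)$, which is the required contradiction. ∎
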